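\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{theore}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rrema}[theore]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\hw{\underline{Hw}}
\newcommand\hrt{\underline{Ht}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{Cone}}
\newcommand\hoco{\operatorname{hocolim}}
\newcommand\modd{\operatorname{Mod}}
\newcommand\cp{\mathcal{P}}
\newcommand\cq{\mathcal{Q}}
\newcommand\cn{\mathcal{N}}
\newcommand\cs{\mathcal{S}}
\newcommand\ct{\mathcal{T}}
\newcommand\ooo{\mathcal{O}}
\newcommand\z{\mathbb{Z}}
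\newcommand\perpp{{}^{\perp}}

\begin{document}

\title{On perfect sets and the weight structures they generate:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bondarko's theorem that a (countably) perfect set of objects in a triangulated category with coproducts generates a weight structure. It covers the whole theorem, including the description of the objects of non-positive weights by homotopy colimits and the statements on the heart. Weight decompositions come from one application of the $3\times 3$ lemma: the morphism that this lemma supplies is not explicit, but every choice of it acts as the identity on maps from the generators. No coherent functors, Brown representability, or enhancements are needed. An independent appendix gives a brief proof that hearts of compactly generated $t$-structures are Grothendieck abelian.
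\end{abstract}

\tableofcontents

\section*{Introduction}

This note is about constructing weight structures on a triangulated category $\cu$ that is {\it smashing}, i.e., has all small coproducts.

For a set $\cp\subset\obj\cu$, a morphism $h$ is called {\it $\cp$-null} if $\cu(P,h)=0$ for every $P\in\cp$. The set $\cp$ is {\it (countably) perfect} if (countable) coproducts of $\cp$-null morphisms are $\cp$-null. Our goal is a simple proof of the central result of \cite{bon}.

\begin{theore}[Bondarko]\label{tintro}
Let $\cp$ be a perfect set of objects of a smashing category $\cu$. Put $R=\cap_{i<0}(\cp^\perp[i])$ and $L=(\perpp R)[1]$. Then $(L,R)$ is a smashing weight structure on $\cu$.

Moreover, $L$ consists of the retracts of homotopy colimits of sequences $Y_0\to Y_1\to\cdots$ in which $Y_0$ and all the successive cones are coproducts of elements of $\cup_{i\le 0}\cp[i]$.
\end{theore}

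We actually prove the complete version \cite[Theorem 2.3.4]{bon}; see Theorem \ref{tmain} below. It allows countably perfect sets, and it also treats the heart and the localizing subcategory generated by $\cp$. For sets of compact objects the existence statement is due to Pauksztello \cite[Theorem 5]{pau}.

The proofs known to us approximate an object $M$ by triangles $L_n\to M\to X_n\to L_n[1]$, where $L_{n+1}$ is obtained from $L_n$ by attaching shifts of elements of $\cp$. The difficulty is the passage to the limit. If $\cu$ comes from a stable derivator then one has a triangle $\hoco L_n\to M\to\hoco X_n$; see \cite[Proposition 2.7]{postov}. For a general triangulated category the existence of such a triangle is recorded as an open question in \cite[\S1]{mod10}.

Two ways around this are available. Bondarko works with $\hoco L_n$. Following Krause \cite{kra}, he maps $\cu$ to an abelian category of coherent functors. Since colimits need not be exact there, he splits the resulting direct systems into constant parts and parts with zero transition maps (Lemmas 2.1.3 and 2.1.6 of \cite{bon}). The remaining parts of his theorem rest on Brown representability and on two of his other papers. Alternatively, one may work with $\hoco X_n$. Proposition 3.4 of Modoi's paper \cite{mod19}, combined with the dual of Theorem 1.4(1) of ibid., gives the existence of the weight structure. The former is again proved by means of coherent functors, and the latter follows Oppermann, Psaroudakis, and Stai \cite[Theorem 6.6]{ops}. This second route does not give the description of $L$, since the two homotopy colimits are compared in \cite{mod19} only in the presence of a derivator.

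Our observation is that the third vertex of the limit triangle does not have to be identified. The $3\times 3$ lemma always gives a triangle
$$\hoco L_n\to M\to\co(\varphi)\to(\hoco L_n)[1]$$
for {\it some} endomorphism $\varphi$ of $\coprod X_n$. A two-line computation shows that $\id-\varphi$ is null, whichever $\varphi$ occurs. Hence $\co(\varphi)$ is orthogonal to the generators. This produces the weight decompositions and the description of $L$ at the same time, and the other assertions of the theorem follow quickly. Besides the long exact sequences of morphism groups, we only use the three textbook facts listed in Proposition \ref{pfacts}.

\begin{rrema}\label{rcredit}
The other ingredients are not new. The sequence $(L_n)$ is the usual cellular tower, as in \cite{nee96,chr,kra,mey,mod10,bon}. The remark that $\id-\mathrm{shift}$ acts as the identity for a sequence of null morphisms goes back to the proof of \cite[Proposition 4.4]{chr}; the role of countable perfectness in it was pointed out in \cite[Proposition 2.3, Remark 2.4]{mod10}. Our Lemma \ref{lkey} extends this remark to a morphism that is not known to be of the form $\id-\mathrm{shift}$. The $3\times 3$ lemma is applied to a similar square in the proof of \cite[Theorem 3.3.3(I.6)]{bon}; there a weight structure is given in advance, and no information on $\varphi$ is required. Lastly, Lemma \ref{lperp} is well known (cf. \cite[Lemma 3.9]{postov} and \cite[Lemma 2.1.5]{bon}); we include its proof.
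\end{rrema}

The text is arranged as follows. In \S\ref{sprel} we fix notation and discuss homotopy colimits. In \S\ref{smain} we construct the decomposition triangles and deduce the theorem. Appendix \ref{sapp} is not needed for this. It contains a direct proof of the principal application in \cite{bon}, namely Theorem 0.2 of ibid. on hearts of compactly generated $t$-structures.

\section{On triangulated categories and homotopy colimits}\label{sprel}

In \S\ref{snot} we list our conventions and the results that we quote.

In \S\ref{shull} we define hulls and prove a closure property of left orthogonals.

\subsection{Notation and three standard facts}\label{snot}

\begin{itemize}
\item Throughout, $\cu$ is a smashing triangulated category. All triangles are distinguished, and $\cu(X,Y)$ is the group of morphisms from $X$ to $Y$.

\item For classes $D,E\subset\obj\cu$ the notation $D\perp E$ means that $\cu(X,Y)=0$ whenever $X\in D$ and $Y\in E$. We set $D^\perp=\{Y:\ D\perp\{Y\}\}$ and $\perpp D=\{X:\ \{X\}\perp D\}$.

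\item Given a triangle $A\to C\to B\to A[1]$, we call $C$ an {\it extension of $B$ by $A$}. Both $D^\perp$ and $\perpp D$ are closed under extensions and retracts, and $\perpp D$ is also closed under coproducts.

\item A {\it localizing subcategory} of $\cu$ is a strictly full triangulated subcategory closed under coproducts.

\item For a sequence $f_n:Y_n\to Y_{n+1}$, $n\ge 0$, its {\it shift morphism} is the endomorphism $f$ of $\coprod Y_n$ that maps the summand $Y_n$ to the summand $Y_{n+1}$ via $f_n$. The {\it homotopy colimit} $\hoco Y_n$ is a cone of $\id-f$.
\end{itemize}

\begin{pr}\label{pfacts}
\begin{enumerate}
\item\label{icop} A coproduct of triangles is a triangle.

\item\label{iconst} The homotopy colimit of $M\xrightarrow{\id}M\xrightarrow{\id}\cdots$ is isomorphic to $M$.

\item\label{inine} (The $3\times 3$ lemma.) Let $A\xrightarrow{b}B\xrightarrow{g}X\xrightarrow{d}A[1]$ be a triangle, and let $\alpha:A\to A$ and $\beta:B\to B$ satisfy $\beta b=b\alpha$. Then there is a morphism $\varphi:X\to X$ such that $\varphi g=g\beta$, $d\varphi=\alpha[1]d$, and there exists a triangle
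$$\co(\alpha)\to\co(\beta)\to\co(\varphi)\to\co(\alpha)[1].$$
\end{enumerate}
\end{pr}
\begin{proof}
See the dual of \cite[Proposition 1.2.1]{neebook}, Lemma 1.6.6 of ibid., and \cite[Proposition 1.1.11]{bbd}, respectively.
\end{proof}

\subsection{On hulls and left orthogonals}\label{shull}

We use the terminology of \cite[Definition 2.1.4]{bon}.

\begin{defi}\label{dhull}
Let $\cq\subset\obj\cu$.

1. The {\it naive big hull} of $\cq$ consists of the homotopy colimits of those sequences $f_n:Y_n\to Y_{n+1}$ for which $Y_0$ and all $\co(f_n)$ are coproducts of elements of $\cq$. The retracts of these objects form the {\it big hull} of $\cq$.

2. A class is {\it strongly extension-closed} if it contains $0$, and it contains $\hoco Y_n$ as soon as it contains $Y_0$ and all $\co(f_n)$.

3. The {\it strong extension-closure} of $\cq$ is the smallest strongly extension-closed class that contains $\cq$ and is closed under retracts and coproducts. It clearly contains the big hull of $\cq$.
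\end{defi}

\begin{lem}\label{lperp}
For any $\cn\subset\obj\cu$ the class $\perpp\cn$ is strongly extension-closed.
\end{lem}
\begin{proof}
Let $Y_0$ and all $\co(f_n)$ belong to $\perpp\cn$, and fix $N\in\cn$. By induction, $\cu(Y_n,N)=0$ for all $n$. So we have an exact sequence
$$\prod\cu(Y_n[1],N)\xrightarrow{\ \delta\ }\prod\cu(Y_n[1],N)\to\cu(\hoco Y_n,N)\to 0,$$
where $\delta((y_n))=(y_n-y_{n+1}\circ f_n[1])$. Since $\cu(\co(f_n),N)=0$, every morphism $Y_n[1]\to N$ factors through $f_n[1]$. Given $(z_n)$, we can therefore put $y_0=0$ and choose $y_{n+1}$ recursively so that $y_{n+1}\circ f_n[1]=y_n-z_n$. Thus $\delta$ is surjective.
\end{proof}

\section{On weight structures generated by perfect sets}\label{smain}

In \S\ref{sdef} we recall weight structures and note some immediate properties of null morphisms.

In \S\ref{sdec} we construct the decomposition triangles; this is the core of the proof.

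In \S\ref{sthm} we deduce the main theorem.

\subsection{Weight structures and null morphisms: basics}\label{sdef}

\begin{defi}\label{dws}
1. A {\it weight structure} on a triangulated category is a pair $w=(L,R)$ of retraction-closed classes of its objects such that
$$L[-1]\subset L,\qquad R[1]\subset R,\qquad L\perp R[1],$$
and every object $M$ fits into a triangle $LM\to M\to RM\to LM[1]$ with $LM\in L$ and $RM\in R[1]$. Such a triangle is a {\it weight decomposition} of $M$.

2. The {\it heart} $\hw$ is the full subcategory on $L\cap R$.

3. A class $\cp$ {\it generates} $w$ if $R=(\cup_{i<0}\cp[i])^\perp$.

4. A weight structure on $\cu$ is {\it (countably) smashing} if $R$ is closed under (countable) coproducts.
\end{defi}

Null morphisms and (countably) perfect sets were defined in the introduction.

\begin{rema}\label{rnull}
Let $\cq$ be a set of objects.

1. The $\cq$-null morphisms form a two-sided ideal, and $N\in\cq^\perp$ if and only if $\id_N$ is $\cq$-null. So if $\cq$ is (countably) perfect then $\cq^\perp$ is closed under (countable) coproducts.

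2. Let $I\subset\z$. A morphism $h$ is $\cup_{i\in I}\cq[i]$-null if and only if $h[-i]$ is $\cq$-null for all $i\in I$. As shifts respect coproducts, $\cup_{i\in I}\cq[i]$ is (countably) perfect if $\cq$ is.

3. For any object $X$, every morphism from an element of $\cq$ to $X$ factors through the evaluation morphism $\coprod_{Q\in\cq,\ u\in\cu(Q,X)}Q\to X$. We call the latter the {\it $\cq$-approximation} of $X$.
\end{rema}

\subsection{The construction of decomposition triangles}\label{sdec}

In this subsection $\cq$ is a set of objects such that $\cq[-1]\subset\cq$, and ``null'' means $\cq$-null.

\begin{lem}\label{lkey}
Let $A\xrightarrow{b}B\xrightarrow{g}X\xrightarrow{d}A[1]$ be a triangle, and let $s:A\to A$ and $\sigma:B\to B$ satisfy $\sigma b=bs$. If $g$ and $s[1]d$ are null then there is a triangle
$$\co(\id-s)\to\co(\id-\sigma)\to N\to\co(\id-s)[1]$$
with $N\in\cq^\perp$.
\end{lem}
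\begin{proof}
The $3\times 3$ lemma gives a triangle of this form with $N=\co(\varphi)$, where $\varphi:X\to X$ satisfies $d\varphi=(\id-s[1])d$.

Let $Q\in\cq$ and $u\in\cu(Q,X)$. Then $d(u-\varphi u)=s[1]du=0$. Hence $u-\varphi u$ factors through the null morphism $g$, and so it vanishes. Thus $\cu(Q,\varphi)$ is the identity. Since $Q[-1]\in\cq$, the same holds for $\cu(Q,\varphi[1])$. The long exact sequence now gives $\cu(Q,N)=0$.
\end{proof}

\begin{pr}\label{pdec}
Assume that $\cq$ is countably perfect. Then every $M\in\obj\cu$ fits into a triangle $Y\to M\to N\to Y[1]$, where $Y$ lies in the naive big hull of $\cq$ and $N\in\cq^\perp$.
\end{pr}
\begin{proof}
Let $b_0:L_0\to M$ be the $\cq$-approximation of $M$. Once $b_n$ is defined, complete it to a triangle
\begin{equation}\label{etri}
L_n\xrightarrow{b_n}M\xrightarrow{g_n}X_n\xrightarrow{d_n}L_n[1].
\end{equation}
Take the $\cq$-approximation $q_n:Q_n\to X_n$ and form a triangle
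$$L_n\xrightarrow{s_n}L_{n+1}\to Q_n\xrightarrow{d_nq_n}L_n[1].$$
As $b_n[1]d_n=0$, there exists $b_{n+1}:L_{n+1}\to M$ with $b_{n+1}s_n=b_n$. This completes the induction step. The object $Y=\hoco L_n$ lies in the naive big hull of $\cq$.

Each $g_n$ is null, because any morphism from an element of $\cq$ to $M$ factors through $b_0$, and hence through $b_n$. Each $s_n[1]d_n$ is null, because $s_n[1]d_nq_n=0$ and $q_n$ is an approximation.

Now let
$$\coprod L_n\xrightarrow{\ b\ }\coprod M\xrightarrow{\ g\ }\coprod X_n\xrightarrow{\ d\ }\Big(\coprod L_n\Big)[1]$$
be the coproduct of the triangles (\ref{etri}). Let $s$ be the shift morphism of $(s_n)$, and let $\sigma$ be that of the constant sequence $(\id_M)$. Then $\sigma b=bs$. By countable perfectness, $g=\coprod g_n$ is null, and so is $s[1]d$, since it factors through $\coprod(s_n[1]d_n)$. Thus Lemma \ref{lkey} applies. It gives the required triangle, since $\co(\id-s)=Y$ and $\co(\id-\sigma)\cong M$ by Proposition \ref{pfacts}(\ref{iconst}).
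\end{proof}

\subsection{The main theorem}\label{sthm}

\begin{theo}[{\cite[Theorem 2.3.4]{bon}}]\label{tmain}
Let $\cp\subset\obj\cu$ be a countably perfect set. Put $\cq=\cup_{i\le 0}\cp[i]$, let $L$ be the big hull of $\cq$, and let $R=\cq^\perp[-1]$.

1. The pair $w=(L,R)$ is a countably smashing weight structure on $\cu$, generated by $\cp$. The class $L$ coincides both with $(\perpp R)[1]$ and with the strong extension-closure of $\cq$.

2. Let $\cu'$ be the smallest localizing subcategory containing $\cp$, and put $\ooo=(\cup_{i\in\z}\cp[i])^\perp$ and $R'=R\cap\obj\cu'$. Then $w'=(L,R')$ is a weight structure on $\cu'$, generated by $\cp$, and $\hw'=\hw$. Moreover, $R$ is the class of extensions of elements of $\ooo$ by elements of $R'$.

3. If $\cp$ is perfect then $w$ is smashing, and there is $G\in L\cap R$ such that every object of $\hw$ is a retract of a coproduct of copies of $G$.
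\end{theo}
\begin{proof}
We have $\cq[-1]\subset\cq$, and $\cq$ is countably perfect by Remark \ref{rnull}(2). So Proposition \ref{pdec} applies. Write $\cn=\cq^\perp=R[1]$.

1. Let $E$ be the strong extension-closure of $\cq$. Lemma \ref{lperp} gives $L\subset E\subset\perpp\cn$. Conversely, if $M\in\perpp\cn$ then the morphism $M\to N$ in Proposition \ref{pdec} is zero. So $M$ is a retract of $Y$, and $M\in L$. Hence $L=E=\perpp\cn=(\perpp R)[1]$.

In particular, $L$ and $R$ are retraction-closed and $L\perp R[1]$. The inclusion $\cq[-1]\subset\cq$ yields $\cn[1]\subset\cn$, whence $R[1]\subset R$ and $L[-1]\subset L$. Proposition \ref{pdec} provides the weight decompositions. Lastly, $\cp$ generates $w$ by the definition of $R$, and $w$ is countably smashing by Remark \ref{rnull}(1).

2. The naive big hull of $\cq$ lies in $\cu'$. Moreover, $\cu'$ is retraction-closed. Indeed, let $U$ be a retract of $V\in\obj\cu'$, and let $T$ be the coproduct of countably many copies of $V$. Then $U\oplus T\cong T$, so $U$ is a cone of an endomorphism of $T$. Therefore $L\subset\obj\cu'$, and any weight decomposition of an object of $\cu'$ lies in $\cu'$. Hence $w'$ is a weight structure on $\cu'$. It is generated by $\cp$, and $L\cap R'=L\cap R$.

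The class $R$ is extension-closed and contains $\ooo$ and $R'$, so it contains the extensions in question. Conversely, let $M\in R$. Proposition \ref{pdec} applied to the set $\cup_{i\in\z}\cp[i]$ gives a triangle $Y\to M\to N\to Y[1]$ with $Y\in\obj\cu'$ and $N\in\ooo$. Here $Y$ is an extension of $M$ by $N[-1]\in\ooo\subset R$. Thus $Y\in R'$.

3. By Remark \ref{rnull}(1,2), $w$ is smashing. So $L\cap R$ is closed under coproducts.

For each $Q\in\cq$ we shift a weight decomposition of $Q[1]$ to obtain a triangle $K_Q\to Q\to G_Q\to K_Q[1]$ with $K_Q\in L[-1]$ and $G_Q\in R$. As $Q$ and $K_Q[1]$ belong to $L$, so does $G_Q$. Put $G=\coprod_{Q\in\cq}G_Q\in L\cap R$.

Let $M\in L\cap R$, and complete the $\{G\}$-approximation $p$ of $M$ to a triangle
$$G'\xrightarrow{\ p\ }M\xrightarrow{\ e\ }Z\to G'[1].$$
For $Q\in\cq$ we have $\cu(K_Q,M)=0$. So any morphism $Q\to M$ factors through $G_Q$, and hence through $p$. Thus $e$ is $\cq$-null. Since also $G'[1]\in\cn$, the long exact sequence gives $Z\in\cn$. But $M\in\perpp\cn$; hence $e=0$, and $M$ is a retract of $G'$.
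\end{proof}

Theorem \ref{tintro} is contained in assertions 1 and 3.

\begin{rema}
1. In the proof of Proposition \ref{pdec}, perfectness is applied to just two countable coproducts. The smallness of $\cq$ only serves to provide approximations. So the proposition holds for any countably perfect class $\cq\supset\cq[-1]$ such that every object $X$ receives a morphism from a coproduct of elements of $\cq$ through which all morphisms from $\cq$ to $X$ factor.

2. The condition $\cq[-1]\subset\cq$ enters \S\ref{sdec} only at the end of the proof of Lemma \ref{lkey}, where it controls $\varphi[1]$. For $t$-structures one has the opposite inclusion. So our argument does not answer the question raised in \cite{bon} whether perfect sets generate $t$-structures.

3. Building a generator of the heart from weight truncations of generators is an idea of Bondarko. In \cite{bon} assertion 3 is deduced from \cite[Proposition 2.3.2(9)]{bwcp}.
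\end{rema}

\appendix
\section{On compactly generated $t$-structures}\label{sapp}

In \cite{bon} the main theorem is combined with Brown--Comenetz duality and a criterion of Positselski and \v{S}\v{t}ov\'\i\v{c}ek to prove the theorem below. We show that it can also be obtained directly.

A stronger statement, that the heart is locally finitely presented, is proved in \cite[Theorem 8.31]{saostov} and again in \cite[\S3]{chns}. Gabriel quotients of module categories are a familiar tool for this problem, and modules over the compact objects of $\cu_{t\ge 0}$ are used in \cite[\S8]{saostov}. Our argument is short because we do not identify the heart with such a quotient; we only map it to one.

We index $t$-structures homologically, so that $\cu_{t\ge 1}=\perpp\cu_{t\le 0}$. We write $\hrt$ for the heart and $H^t$ for the zeroth homology, and we use their basic properties from \cite[\S1.3]{bbd}. An object $S$ is {\it compact} if $\cu(S,-)$ respects coproducts. We quote two further facts.

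\begin{itemize}
\item[(a)] If $S$ is compact then the natural map $\varinjlim\cu(S,X_n)\to\cu(S,\hoco X_n)$ is bijective \cite[Lemma 2.8]{nee96}.

\item[(b)] Let $\ct$ be a Serre subcategory of a Grothendieck abelian category, closed under coproducts. Then the quotient by $\ct$ is Grothendieck abelian. The quotient functor is exact, respects coproducts, and has kernel $\ct$ \cite[Chapitre III]{gab}.
\end{itemize}

\begin{theore}[{\cite[Theorem 0.2]{bon}}]
Let $\cp$ be a set of compact objects of $\cu$, and let $t$ be a $t$-structure with $\cu_{t\le 0}=(\cup_{i>0}\cp[i])^\perp$. Then $\hrt$ is Grothendieck abelian. It is generated by $H^t(\obj\cu_0)$ for any full triangulated subcategory $\cu_0$ containing $\cp$.
\end{theore}
\begin{proof}
Let $\cs$ be the full subcategory on the closure of $\{0\}\cup\bigcup_{i\ge 0}\cp[i]$ under extensions. It is additive and essentially small. Its objects are compact, lie in $\cu_{t\ge 0}$, and belong to $\cu_0$ up to isomorphism. Let $\modd\cs$ be the Grothendieck category of additive functors from $\cs^{op}$ to abelian groups. The functor $y:\cu\to\modd\cs$, $X\mapsto\cu(-,X)|_{\cs}$, is homological and respects coproducts.

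Call an $\cs$-morphism a {\it cover} if its cone lies in $\cu_{t\ge 1}$. Compositions of covers are covers by the octahedral axiom. Let $\ct$ consist of those $T\in\modd\cs$ for which every element of every $T(S)$ is annihilated by some cover $S'\to S$. This class is clearly closed under subobjects and quotients. It is closed under extensions since covers compose. It is closed under coproducts since each element lies in a finite subsum. Let $F$ be the composition of $y$ with the quotient functor $\modd\cs\to(\modd\cs)/\ct$. By (b), $F$ is homological and respects coproducts.

{\it $F$ kills $\cu_{t\le -1}$ and $\cu_{t\ge 1}$.} The first class is killed by $y$. For the second, put $\cq=\cup_{i>0}\cp[i]$. Any morphism $x:S\to Q$ with $S\in\obj\cs$ and $Q\in\cq$ fits into a triangle $Q[-1]\to S'\to S\xrightarrow{x}Q$. Here $S'\to S$ is a cover that annihilates $x$. So $F$ kills $\cq$.

Now let $X_0\in\cu_{t\ge 1}$. Define $X_{n+1}$ as a cone of the $\cq$-approximation of $X_n$, and put $X=\hoco X_n$. The morphisms $X_n\to X_{n+1}$ are $\cq$-null, and $F$ sends them to monomorphisms. By (a), we have $X\in\cq^\perp=\cu_{t\le 0}$ and $F(X)=\varinjlim F(X_n)$. Filtered colimits in the target of $F$ are exact, so $F(X_0)\to F(X)$ is monomorphic. Since $\cu(X_0,X)=0$, we get $F(X_0)=0$.

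{\it $F$ kills no non-zero object $M$ of $\hrt$.} Suppose $F(M)=0$. Then any morphism $S\to M$ with $S\in\obj\cs$ is annihilated by a cover. So it factors through an element of $\cu_{t\ge 1}$, and hence vanishes. Thus $M\in\cu_{t\le -1}$, and $M=0$.

Both $\cu_{t\ge 0}$ and $\cu_{t\le 0}$ are closed under coproducts, the latter by compactness. So $\hrt$ has coproducts, and they are computed in $\cu$. Short exact sequences in $\hrt$ come from triangles; hence $F|_{\hrt}$ is exact by the first claim, and it respects all colimits. Therefore $F$ kills the kernel of any filtered colimit of $\hrt$-monomorphisms. By the second claim this kernel is zero, so $\hrt$ is AB5.

Lastly, let $M\in\obj\hrt$. Any morphism $S\to M$ with $S\in\obj\cs$ factors through the truncation $S\to H^t(S)$. Letting $S$ run through a skeleton of $\cs$ and summing over all these morphisms, we obtain $p:\coprod H^t(S)\to M$ such that $y(p)$ is epimorphic. Then $F$ kills the $\hrt$-cokernel of $p$, so $p$ is epimorphic. Thus these $H^t(S)$ form a set of generators.
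\end{proof}

\begin{thebibliography}{CHNS24}

\bibitem[BBD82]{bbd} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982), 5--171.

\bibitem[Bon18]{bwcp} M.V. Bondarko, On weight complexes, pure functors, and detecting weights, arXiv:1812.11952.

\bibitem[Bon19]{bon} M.V. Bondarko, On perfectly generated weight structures and adjacent $t$-structures, arXiv:1909.12819.

\bibitem[CHNS24]{chns} A. Canonaco, C. Haesemeyer, A. Neeman, P. Stellari, The passage among the subcategories of weakly approximable triangulated categories, arXiv:2402.04605.

\bibitem[Chr98]{chr} J.D. Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, Adv. Math. 136 (1998), 284--339.

\bibitem[Gab62]{gab} P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Kra02]{kra} H. Krause, A Brown representability theorem via coherent functors, Topology 41 (2002), 853--861.

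\bibitem[Mey08]{mey} R. Meyer, Homological algebra in bivariant K-theory and other triangulated categories. II, arXiv:0801.1344.

\bibitem[Mod10]{mod10} G.C. Modoi, On perfectly generating projective classes in triangulated categories, Comm. Algebra 38 (2010); arXiv:0811.0404.

\bibitem[Mod19]{mod19} G.C. Modoi, Weight structures cogenerated by weak cocompact objects, arXiv:1911.13266.

\bibitem[Nee96]{nee96} A. Neeman, The Grothendieck duality theorem via Bousfield's techniques and Brown representability, J. Amer. Math. Soc. 9 (1996), 205--236.

\bibitem[Nee01]{neebook} A. Neeman, Triangulated Categories, Ann. of Math. Studies 148, Princeton University Press, 2001.

\bibitem[OPS19]{ops} S. Oppermann, C. Psaroudakis, T. Stai, Change of rings and singularity categories, Adv. Math. 350 (2019), 190--241.

\bibitem[Pau12]{pau} D. Pauksztello, A note on compactly generated co-$t$-structures, Comm. Algebra 40 (2012); arXiv:1006.5347.

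\bibitem[PS16]{postov} D. Posp\'\i\v{s}il, J. \v{S}\v{t}ov\'\i\v{c}ek, On compactly generated torsion pairs and the classification of co-$t$-structures for commutative noetherian rings, Trans. Amer. Math. Soc. 368 (2016), 6325--6361.

\bibitem[SS20]{saostov} M. Saor\'\i n, J. \v{S}\v{t}ov\'\i\v{c}ek, $t$-structures with Grothendieck hearts via functor categories, arXiv:2003.01401.

\end{thebibliography}

\end{document}
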